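# A short proof of the smoothness theorem for $L_p(L_q)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deville, Gonzalo and Jaramillo determined the best order of smoothness of $L_p(L_q)$. In particular, this space has a $C^\infty$ bump function exactly when $q$ is an even integer and $p$ is a multiple of $q$. We give a short, self-contained proof of their full theorem. The arithmetic condition comes from averaging a Taylor polynomial over one random sparse vector.

## 1. The theorem and what is new

All spaces are real, all polynomials are continuous, and $1<p,q<\infty$. A *bump* is a nonzero function with bounded support.

A function $f$ is *$T^s$-smooth* if for every $x$ there is a polynomial $P$ of degree at most $s$, with $P(0)=0$, such that
$$f(x+h)=f(x)+P(h)+o(\|h\|^s)\qquad(h\to0).$$
Such a function is continuous, and a $C^\infty$ function is $T^s$-smooth for every $s$.

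For $s>1$ write $s=k+\alpha$, with $k$ an integer and $0<\alpha\le1$. A norm is *uniformly $H^s$-smooth* if it is $C^k$ away from $0$ and its $k$-th derivative is $\alpha$-Hölder on the unit sphere.

Consider the condition
$$q\text{ is an even integer and }p\text{ is an integer multiple of }q.\tag{E}$$

**Theorem A** ([DGJ, Theorem 3.1 and Corollary 2.3]). *Let $X=L_p(\mu;L_q(\nu))$, where $L_p(\mu)$ and $L_q(\nu)$ are infinite-dimensional. Put $s=p$ if $q$ is an even integer, and $s=\min\{p,q\}$ otherwise.*

1. *If (E) holds, then $\|\cdot\|^p$ is a polynomial. Hence $X$ has a separating polynomial, a $C^\infty$ norm and a $C^\infty$ bump.*
2. *If (E) fails, then $X$ has no $T^s$-smooth bump.*
3. *The norm of $X$ is always uniformly $H^s$-smooth.*

This combines all the cases of [DGJ]. In their Theorem 3.1, the case "$\min\{p,q\}=p$ is an even integer" must be read with $p<q$, since even $p=q$ satisfies (E).

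The heart of the theorem concerns the smaller space
$$Z_{p,q}=\Big(\bigoplus_{i\ge1}\ell_q^i\Big)_{\ell_p}.$$

**Theorem B** ([DGJ, Theorem 3.2]). *If $Z_{p,q}$ has a $T^p$-smooth bump, then (E) holds.*

### Previous work

The smoothness of $L_p$ was determined by Kurzweil [K] and by Bonic and Frampton [BF]. Leonard and Sundaresan [LS] studied the differentiability of Bochner norms. For the later theory relating Taylor expansions to asymptotic structure, see [GJT].

The only proof of Theorems A and B that I know is the original one. It first produces a separating polynomial, then lowers its degree, makes it homogeneous, and transfers it to $\ell_q$. It uses:

- Stegall's variational principle;
- two lemmas of Fabian, Preiss, Whitfield and Zizler;
- Deville's theorem on the cotype of very smooth spaces;
- Figiel's estimates for moduli of convexity;
- a result of Gonzalo and Jaramillo on polynomials along weakly null sequences;
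- a compactness theorem of Nemirovskii and Semenov;
- the nonexistence theorems of [K, BF].

The divisibility of $p$ by $q$ is finally quoted from the work of Habala and Hájek [HH] on stabilization of polynomials.

### What is new

The proof below uses none of these results. It never constructs a separating polynomial from the bump, and it does not distinguish $p<q$ from $p>q$. The classical case $p=q$ is proved along with the others.

The new step is Lemma 2, which obtains parity and divisibility from a single average. For that average to survive, $p$ must split into at least $p/q$ parts, each even and each at least $q$. This is exactly (E).

The surrounding ideas are classical, and we prove what we need. Lemma 1 is the usual Rademacher averaging of a diagonal (compare [R, Lemma 2.22]). Lemma 3 is an elementary instance of the point of continuity property. Comparing a bump with $\|\cdot\|^p$ along distant coordinates goes back to [K, BF]. Averaging over random supports is in the spirit of Minsky–Papert symmetrization [MP].

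Section 2 proves Theorem B and parts 1 and 2 of Theorem A. Section 3 proves part 3 by a shortened form of the argument in [DGJ]. An appendix, not needed for the theorems, answers the question at the end of [DGJ].

## 2. The main argument

Write $Z=Z_{p,q}$, and let $e_{i,1},\dots,e_{i,i}$ be the unit vectors of its $i$-th block. Let $\pi_N$ be the projection onto the first $N$ blocks, and let $W_N=\ker\pi_N$. Thus
$$\|y\|^p=\|\pi_Ny\|^p+\|y-\pi_Ny\|^p\qquad(y\in Z).$$

**Lemma 1.** *Let $A$ be a bounded $d$-linear form. Suppose that the vectors $u_i^t$ $(1\le i\le n,\ 1\le t\le d)$ satisfy $\|\sum_i\pm u_i^t\|\le n^{1/r}$ for every $t$ and all signs. Then*
$$\Big|\frac1n\sum_{i=1}^nA(u_i^1,\dots,u_i^d)\Big|\le\|A\|\,n^{d/r-1}.$$

*Proof.* Take independent uniform signs $\sigma_i^t$ for $t<d$, and put $\sigma_i^d=\prod_{t<d}\sigma_i^t$. Then $\mathbb E\,\sigma^1_{i_1}\cdots\sigma^d_{i_d}$ is $1$ if $i_1=\dots=i_d$, and is $0$ otherwise. Hence
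$$\sum_iA(u_i^1,\dots,u_i^d)=\mathbb E\,A\Big(\sum_i\sigma_i^1u_i^1,\dots,\sum_i\sigma_i^du_i^d\Big).$$
The right side has modulus at most $\|A\|n^{d/r}$. ∎

**Lemma 2.** *Suppose that (E) fails. Let $P$ be a polynomial on $Z$ of degree at most $p$ with $P(0)=0$. Then for every $N$ and every $\delta>0$,*
$$S:=\sup\{P(h):h\in W_N,\ \|h\|=\delta\}\ \ge\ 0.$$

*Proof.* Replacing $P$ by $P(\delta\,\cdot)$, we may assume $\delta=1$. Write $P(h)=\sum_{1\le d\le p}A_d(h,\dots,h)$, where $A_d$ is a bounded $d$-linear form.

Fix $m\ge1$. For $n\ge N$ choose, independently and uniformly, a block $I\in\{n+1,\dots,2n\}$, positions $J_1,\dots,J_m\in\{1,\dots,n\}$, and signs $\varepsilon_1,\dots,\varepsilon_m$. Put
$$z_l=\varepsilon_l\,e_{I,J_l},\qquad h=m^{-1/q}(z_1+\dots+z_m)\in W_N.$$
Always $\|h\|\le m$. Moreover $\|h\|=1$ when the $J_l$ are distinct, which has probability tending to $1$ as $n\to\infty$. Therefore
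$$S\ge\limsup_{n\to\infty}\mathbb E\,P(h).$$

Expand the expectation as a sum over words $w$ in the letters $1,\dots,m$:
$$\mathbb E\,P(h)=\sum_{1\le d\le p}m^{-d/q}\sum_{w\in\{1,\dots,m\}^d}\mathbb E\,A_d(z_{w_1},\dots,z_{w_d}).$$
The number of terms does not depend on $n$. The term of $w$ tends to $0$ as $n\to\infty$ in each of the following cases. Each time we average over one random variable with all the others fixed.

* **The length $d$ is less than $p$.** Average over $I$. Lemma 1, with $r=p$ and $u_i^t=\varepsilon_{w_t}e_{n+i,J_{w_t}}$, gives the bound $\|A_d\|n^{d/p-1}$.
* **Some letter $l$ occurs exactly $c$ times, where $1\le c<q$.** Average over $J_l$. The other $d-c$ arguments are fixed unit vectors, so we have a $c$-linear form of norm at most $\|A_d\|$. Lemma 1, with $r=q$ and $u_j^t=\varepsilon_le_{I,j}$, gives the bound $\|A_d\|n^{c/q-1}$.
* **Some letter $l$ occurs an odd number of times.** Averaging over $\varepsilon_l$ gives $0$.

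Any remaining word has length $p$, and each of its letters has even multiplicity at least $q$. It therefore has at most $p/q$ distinct letters. If it had exactly $p/q$, every multiplicity would equal $q$, and (E) would hold. So it has at most $v$ distinct letters, where $v$ is the largest integer strictly less than $p/q$.

There are at most $v^pm^v$ such words, and each contributes at most $m^{-p/q}\max_d\|A_d\|$ in modulus. Consequently
$$S\ge-\,v^p\,m^{v-p/q}\max_d\|A_d\|.$$
Let $m\to\infty$. ∎

**Lemma 3.** *Every nonempty closed bounded set $F\subset Z$ contains a point $x$ such that $\operatorname{diam}\big(F\cap(x+W_N)\big)\to0$ as $N\to\infty$.*

*Proof.* Put $F_0=F$ and $N_0=0$. For $j\ge1$ choose $u_j\in F_{j-1}$ and $N_j>N_{j-1}$ with
$$\|\pi_{N_j}u_j\|^p>\sup_{y\in F_{j-1}}\|y\|^p-j^{-p},$$
and put $F_j=F\cap(u_j+W_{N_j})\subset F_{j-1}$. Every $y\in F_j$ satisfies
$$\|y-\pi_{N_j}u_j\|^p=\|y\|^p-\|\pi_{N_j}u_j\|^p<j^{-p},$$
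so $\operatorname{diam}F_j\le2/j$. By completeness the nested nonempty closed sets $F_j$ have a common point $x$. For this point, $F\cap(x+W_N)\subset F_j$ whenever $N\ge N_j$. ∎

**Proof of Theorem B.** Suppose that (E) fails and that $b$ is a $T^p$-smooth bump on $Z$. After translating, dilating and multiplying by a constant, we may assume that $b(0)=2$ and that $b(y)=0$ for $\|y\|\ge1$. The set
$$F=\{y:\ \|y\|\le1,\ \ b(y)+\|y\|^p\ge2\}$$
is closed, contains $0$, and misses the unit sphere.

Take $x\in F$ from Lemma 3, and let $P$ be the polynomial in the expansion of $b$ at $x$. Fix $0<\delta<1-\|x\|$ so small that
$$b(x+h)\ge b(x)+P(h)-\tfrac12\delta^p\qquad\text{whenever }\|h\|=\delta.$$
By Lemma 2 there are $h_N\in W_N$ with $\|h_N\|=\delta$ and $P(h_N)\ge-1/N$. Since $\pi_Nx\to x$, we have $\|x+h_N\|^p\to\|x\|^p+\delta^p$. Hence
$$b(x+h_N)+\|x+h_N\|^p\ \ge\ b(x)+\|x\|^p+\tfrac12\delta^p-o(1),$$
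and so $x+h_N\in F$ for all large $N$. Then $F\cap(x+W_N)$ has diameter at least $\delta$ for all large $N$, contrary to the choice of $x$. ∎

**Proof of Theorem A, part 1.** Let $p=aq$, with $a$ an integer and $q$ even. Then $\|u\|^p$ is the diagonal of the $p$-linear form
$$(u_{ij})_{i\le a,\,j\le q}\longmapsto\int\prod_{i=1}^a\Big(\int\prod_{j=1}^qu_{ij}(\omega)\,d\nu\Big)\,d\mu(\omega),$$
which is bounded by Hölder's inequality. This polynomial is $0$ at the origin and $1$ on the unit sphere, so it is separating. Its $p$-th root is $C^\infty$ away from $0$, and composing the polynomial with a smooth cutoff gives a $C^\infty$ bump. ∎

**Proof of Theorem A, part 2.** Choose sequences of disjointly supported unit vectors $f_i\in L_p(\mu)$ and $g_j\in L_q(\nu)$. The functions $\omega\mapsto f_i(\omega)g_j$ span an isometric copy of $\ell_p(\ell_q)$. So $X$ contains both $Z_{p,q}$ and $\ell_q=Z_{q,q}$.

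A $T^s$-smooth bump on $X$, translated to be nonzero at $0$, restricts to a $T^s$-smooth bump on each of these subspaces. If $s=p$, this contradicts Theorem B for $Z_{p,q}$. Otherwise $s=q$ is not an even integer, and it contradicts Theorem B for $Z_{q,q}$. ∎

In particular, $L_p(L_q)$ has a $C^\infty$ bump if and only if (E) holds.

## 3. Smoothness of the norm

Fix $s=k+\alpha>1$ as in Section 1. Call a function on a Banach space *$s$-regular* if it is $C^k$ away from $0$ and its derivatives of orders $0,\dots,k$ are bounded and $\alpha$-Hölder on the shell $\{\frac12\le\|y\|\le1\}$. An $s$-regular norm is uniformly $H^s$-smooth.

If one positive power of a norm is $s$-regular, then all its positive powers are. This follows from the chain rule, because the norm is bounded away from $0$ on the shell and products of bounded $\alpha$-Hölder functions are $\alpha$-Hölder.

**Lemma 4.** *If the norm of $Y$ is $s$-regular and $s\le r<\infty$, then the norm of $L_r(\mu;Y)$ is $s$-regular.*

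*Proof.* Let $f=\|\cdot\|_Y^r$ and $0\le j\le k$. Since $D^jf$ is positively homogeneous of degree $r-j$,
$$\|D^jf(y)\|\le C\|y\|^{r-j}.\tag{1}$$
As $r>k$, it follows that $f$ is $C^k$ on all of $Y$, with $D^jf(0)=0$. Also, after enlarging $C$,
$$\|D^jf(y)-D^jf(z)\|\le C(\|y\|+\|z\|)^{r-j-\alpha}\|y-z\|^\alpha.\tag{2}$$
Indeed, by symmetry and homogeneity we may assume $\|z\|\le\|y\|=1$. If $\|z\|\ge\frac12$, then (2) follows from regularity. Otherwise $\|y-z\|\ge\frac12$, and (2) follows from (1).

For $u\in L_r(\mu;Y)$ define the $j$-linear form
$$G_j(u)[h_1,\dots,h_j]=\int D^jf(u(\omega))[h_1(\omega),\dots,h_j(\omega)]\,d\mu(\omega).$$
Since $r-j-\alpha\ge0$, Hölder's inequality turns (1) and (2) into
$$\|G_j(u)\|\le C\|u\|^{r-j},\qquad\|G_j(u)-G_j(v)\|\le C(\|u\|+\|v\|)^{r-j-\alpha}\|u-v\|^\alpha.$$
For $j<k$, the fundamental theorem of calculus and Fubini's theorem give
$$G_j(u+h)-G_j(u)=\int_0^1G_{j+1}(u+th)[h,\cdot,\dots,\cdot]\,dt.$$
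Since $G_{j+1}$ is continuous, $DG_j=G_{j+1}$. Thus $G_0=\|\cdot\|^r$ is $s$-regular, and so is the norm. ∎

**Proof of Theorem A, part 3.** The norm of $L_q(\nu)$ is $s$-regular. If $q$ is even, this holds because its $q$-th power is a polynomial. Otherwise $s\le q$, and Lemma 4 applies with $Y=\mathbb R$ and $r=q$. Since $s\le p$, Lemma 4 with $Y=L_q(\nu)$ and $r=p$ finishes the proof. ∎

## Appendix. The closing question of [DGJ]

The last remark of [DGJ] asks whether $Z_{p,q}$, like $L_p(L_q)$, has no $T^q$-smooth bump when $q<p$ and $q$ is not an even integer. In fact it has one. I have not seen this recorded.

**Proposition.** *If $1<q<p$, then $Z_{p,q}$ has a $T^q$-smooth bump.*

*Proof.* By Lemma 4 the norm of $\ell_q$ is $q$-regular. So $f=\|\cdot\|_q^p$ satisfies (1) and (2), with $s=q$ and $r=p$, on every $\ell_q^i$ with the same constant. Let $f_i$ be the convolution of $f$ on $\ell_q^i$ with a smooth probability density supported in the ball of radius $2^{-i}$ about $0$. For $x=(x_i)\in Z_{p,q}$ put
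$$G(x)=\sum_if_i(x_i).$$
Since $|f_i(x_i)^{1/p}-\|x_i\||\le2^{-i}$, we have $|G(x)^{1/p}-\|x\||\le1$.

Fix $x$ and put $a_i=\|x_i\|+2^{-i}$, so that $(a_i)\in\ell_p$. Let
$$f_i(x_i+y)=f_i(x_i)+P_i(y)+R_i(y)$$
be the Taylor expansion of degree $\lfloor q\rfloor$. Averaging (1) and (2) against the density and applying Taylor's formula gives
$$\|D^jf_i(x_i)\|\le C'a_i^{p-j}\quad(1\le j\le q),\qquad|R_i(y)|\le C'(a_i+\|y\|)^{p-q}\|y\|^q,$$
with $C'$ independent of $i$. When $q$ is an integer, the bound for $j=q$ comes from (2) with $j=q-1$ and $\alpha=1$.

By Hölder's inequality, $P(h)=\sum_iP_i(h_i)$ is a continuous polynomial of degree at most $q$, and for every $N$,
$$|G(x+h)-G(x)-P(h)|\le\sum_{i\le N}|R_i(h_i)|+C'\big(\|(a_i)_{i>N}\|_p+\|h\|\big)^{p-q}\|h\|^q.$$
The finite sum is $o(\|h\|^q)$ because each $f_i$ is $C^\infty$. Divide by $\|h\|^q$, let $h\to0$, and then let $N\to\infty$. This shows that $G$ is $T^q$-smooth.

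Finally take $\theta\in C_c^\infty(\mathbb R)$ with $\theta(G(0))=1$. Then $\theta\circ G$ is a bump. It is $T^q$-smooth because $\theta(G(x+h))$ differs by $o(\|h\|^q)$ from the $C^\infty$ function $h\mapsto\theta(G(x)+P(h))$. ∎
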